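\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\jj}{\mathfrak j}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[On Bousfield's problem for solvable groups]{On Bousfield's problem for solvable groups of derived length two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a subring of $\QQ$ or $\ZZ/n$. We determine all finitely generated metabelian groups whose $HR$-localization is equal to the $R$-completion. More generally, we determine when the completion map is surjective on homology in all degrees up to $m$. For $R=\QQ$ or $\ZZ/n$ this always holds for metabelian groups of type $FP_m$. We also construct a finitely presented solvable group of derived length three whose $HR$-localization differs from its $R$-completion for every $R$.
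\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the homomorphisms
$$H_i(G,K)\longrightarrow H_i(\hat G_R,K)$$
induced by the map from a solvable group $G$ to its $R$-completion, which is regarded as a discrete group. Here $R$ is a subring of $\QQ$ or $\ZZ/n$, and $K$ is a nonzero quotient ring of $R$. We show, for instance, that for a finitely generated metabelian group and any $m$ there are only two possibilities: either these maps are surjective for all $i\le m$, or one of their targets is uncountable.

The interest in these maps comes from \cite[Problem 4.10]{Bou77}.

\medskip\noindent{\bf Problem.} {\em (Bousfield)} Let $G$ be a finitely presented group and $R=\QQ$ or $\ZZ/n$. Does the $HR$-localization $E^RG$ coincide with $\hat G_R$?

\medskip
For finitely generated $G$, the map $E^RG\to\hat G_R$ is an isomorphism precisely when $H_2(G,R)\to H_2(\hat G_R,R)$ is onto (see \cite{Bou77,Iv}). As in \cite{Iv}, we then call $G$ {\em $HR$-good}, and otherwise {\em $HR$-bad}. Ivanov and Mikhailov \cite{IM} answered the question positively for finitely presented metabelian groups. For $R=\QQ$ and $\ZZ/p$, Ivanov \cite{Iv} did so for finitely generated solvable groups of finite Pr\"ufer rank. Noncyclic free groups of finite rank are bad \cite{IMp,IMQ}. For $R=\ZZ$ the Klein bottle group is already bad \cite{Bou77}, and \cite{IMlen} gives a sufficient condition for a finitely presented group $M\rtimes\ZZ$, with $M$ abelian, to be good.

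Our first result settles the metabelian case for all $R$, with no assumption of finite presentability (see Corollary \ref{cor_two}).

\medskip\noindent{\bf Theorem A.} {\em Let $M\mono G\epi A$ be an extension with $M,A$ abelian and $G$ finitely generated. Let $I$ be the augmentation ideal of $R[A]$ and $\sigma$ its antipode. Then $G$ is $HR$-good if and only if, for some $k$,
$$I^k\subseteq I^{k+1}+\Ann M+\sigma(\Ann M)\quad\text{in }R[A].$$
If this fails, then $H_2(\hat G_R,R)$ is uncountable.}

\medskip
A second problem, raised in \cite{Iv}, asks for which groups of type $F_m$ the map on $H_m$ with field coefficients is onto. It is shown there that finitely presented groups $M\rtimes\ZZ$ with $M$ abelian have this property for all $m$. We treat all metabelian groups (see Theorem \ref{thm_main} and Corollary \ref{cor_FP}). Below, $\hat M_K$ is the completion of $M\otimes K$ at the augmentation ideal $I$ of $K[A]$, and $\hat A=\hat A_R$ acts diagonally on its tensor powers.

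\medskip\noindent{\bf Theorem B.} {\em For $G$ as in Theorem A and $m\ge1$ the following are equivalent:
\begin{enumerate}
\item $H_i(G,K)\to H_i(\hat G_R,K)$ is surjective for all $i\le m$;
\item $H_i(\hat G_R,K)$ is at most countable for all $i\le m$;
\item for $1\le j\le m$, some power of $I$, acting on the first factor, annihilates the coinvariants $(\hat M_K^{\otimes j})_{\hat A}$.
\end{enumerate}
These conditions hold whenever $G$ is of type $FP_m$ and $K$ is Artinian.}

\medskip
The case $m=2$ of the last sentence is the epimorphism theorem of \cite{IM}.

It remains to ask whether ``metabelian'' can be replaced by ``solvable'' in that theorem. Ivanov \cite{Iv} reports an unsuccessful search for a solvable counterexample, and we know of none in the literature. We show that the theorem fails in the very next derived length (see Theorem \ref{thm_bad}).

\medskip\noindent{\bf Theorem C.} {\em There is a finitely presented solvable group $G$ of derived length three, with $[G,G]$ nilpotent of class two, such that the cokernel of $H_2(G,K)\to H_2(\hat G_R,K)$ is uncountable for all $R$ and $K$. In particular, $G$ is $HR$-bad for every $R$.}

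\medskip
This also gives a solvable example for Question 2 of \cite{FKRS}, on discrete and continuous cohomology of finitely presented pro-$p$ groups (Corollary \ref{cor_prop}). The first examples were the free pro-$p$ groups \cite{IMp}.

The sections are arranged as follows. Section 2 recalls from \cite{IM} the structure of $\hat G_R$ and introduces a family of endomorphisms of $G$, of the kind that underlies the Telescope of \cite{BMO}. Section 3 contains the commutative algebra, and Section 4 applies it to homology with coefficients in polynomial functors. Theorems A and B are proved in Section 5. The main point there is that a suitable linear combination of the endomorphisms splits $H_i(\hat G_R,K)$ off $H_i(G,K)$. The group of Theorem C is constructed in Section 6 and its completion is studied in Section 7. The counting arguments in Lemmas \ref{lem_trans} and \ref{lem_series} are modelled on those of Bousfield \cite[\S10]{Bou92} and of \cite[\S3]{IMp}.

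Our results leave open the following case, which contains both metabelian and polycyclic groups.

\medskip\noindent{\bf Problem.} {\em Is every finitely presented abelian-by-polycyclic group $HR$-good for $R=\QQ$ and $R=\ZZ/n$?}

\section{Completions of metabelian groups.}

Throughout, $R=\ZZ[J^{-1}]$ for a set of primes $J$, or $R=\ZZ/n$ with $n\geq 2$. In the first case $\hat G_R=\varprojlim\,(G/\gamma_iG)\otimes R$. In the second, $\hat G_R$ is the limit of the quotients by the $n$-lower central series. ``Countable'' includes ``finite''.

In Sections 2--5 we fix an extension $M\mono G\epi A$ with $M,A$ abelian and $G$ finitely generated. Then $M$ is a finitely generated $\ZZ[A]$-module. We write $\Ann M$ for its annihilator and for the ideals which this generates in $\ZZ[A]$-algebras. The augmentation ideals of $\ZZ[A]$ and $K[A]$ are $I_\ZZ$ and $I$.

If $R\subseteq\QQ$, let $\hat\Lambda$ be the completion of $R[A]$ at the augmentation ideal, and $\hat A=A\otimes R$. If $R=\ZZ/n$, let $\hat\Lambda$ be the $(n,I_\ZZ)$-adic completion of $\ZZ[A]$, and $\hat A=\varprojlim A/A^{n^i}$. In both cases $\hat\Lambda$ is flat over $\ZZ[A]$, and its quotient
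$$\Gamma=\hat\Lambda\otimes K$$
is the $I$-adic completion of $K[A]$. The binomial series extends $A\to\hat\Lambda^\times$ to a homomorphism $\theta:\hat A\to1+I_\ZZ\hat\Lambda$ with $\sigma\theta(a)=\theta(a)^{-1}$. Put $\hat M=M\otimes_{\ZZ[A]}\hat\Lambda$ and $\hat M_K=\hat M\otimes K$.

\begin{Proposition}[{\cite[Proposition 6.1]{IM}}]\label{prop_seq}
The extension $M\mono G\epi A$ induces a natural extension $\hat M\mono\hat G_R\epi\hat A$, in which $\hat A$ acts on $\hat M$ through $\theta$.
\end{Proposition}

Let $\bar A$ be the image of $A$ in $\hat A$, and $C=\hat A/\bar A$. The next lemma is essentially in \cite[\S8]{IM}.

\begin{Lemma}\label{lem_C}
For a $K[\bar A]$-module $N$ we have $H_*(A,N)=H_*(\bar A,N)$. For a $K$-module $Y$ with trivial action, ${\rm Hom}(C,Y)=0$ and $H_l(C,Y)=0$ for $l>0$.
\end{Lemma}
\begin{proof}
The kernel of $A\to\bar A$ is finite, of order invertible in $K$. If $R=\ZZ[J^{-1}]$, then $C$ is a $J$-torsion group, and the primes of $J$ are invertible in $K$. If $R=\ZZ/n$, then $C$ is a sum of copies of $(\varprojlim\ZZ/n^i)/\ZZ$. So $C$ and the groups $H_l(C,\ZZ)$, $l>0$, are uniquely $n$-divisible, whereas $nY=0$.
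\end{proof}

Let $\Sigma$ be the multiplicative monoid $1+I_\ZZ$.

\begin{Lemma}\label{lem_endo}
For each $s\in\Sigma$ there is an endomorphism $\varphi_s$ of $G$ that induces the identity on $A$ and multiplication by $s$ on $M$.
\end{Lemma}
\begin{proof}
Write $s=1+\sum n_i(a_i-1)$ and lift $a_i$ to $h_i\in G$. The map $\delta(g)=\prod[g,h_i]^{n_i}$ takes values in the abelian group $M$ and satisfies $\delta(gg')=\delta(g)^{g'}\delta(g')$. On $M$ it is multiplication by $s-1$. Take $\varphi_s(g)=g\delta(g)$.
\end{proof}

By naturality, $\varphi_s$ induces an endomorphism of $\hat G_R$ which is the identity on $\hat A$ and multiplication by $s$ on $\hat M$.

\section{Balanced tuples of characters.}

A {\em balanced tuple of length $j\ge1$} consists of ring homomorphisms $\chi_1,\dots,\chi_j$ from $\Gamma$ to a field $\Omega$ such that
$$\chi_i(\Ann M)=0,\qquad \chi_i(I)\ne0,\qquad \prod_{i=1}^j\chi_i(\theta(a))=1\ \text{ for all }a\in\hat A.$$
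Clearly there are none of length one. Since $M$ is finitely generated and $\chi_i(\Ann M)=0$, the space $M\otimes_{\ZZ[A],\chi_i}\Omega$ is nonzero. A nonzero linear functional on it gives an additive map
\begin{equation}\label{eq_f}
f_i:\hat M\epi\hat M_K\longrightarrow\Omega,\qquad f_i(x\lambda)=\chi_i(\lambda)f_i(x)\ \ (\lambda\in\hat\Lambda),\qquad f_i|_M\ne0.
\end{equation}
The product $f_1(x_1)\cdots f_j(x_j)$ is invariant under the diagonal action of $\hat A$.

\begin{Lemma}\label{lem_trans}
Let $\chi:\Gamma\to\Omega$ be a homomorphism to a field with $\chi(I)\ne0$. Then $\chi(\Gamma)$ is uncountable, and contains an element transcendental over the subfield generated by $W=\chi\theta(\hat A)$.
\end{Lemma}
\begin{proof}
The Noetherian domain $B=\chi(\Gamma)$ is complete with respect to $\mm=IB$. Choose $0\ne t\in\mm$ and let $X$ be the set of sums $\sum_{k\ge0}\varepsilon_kt^k$ with $\varepsilon_k\in\{0,1\}$. If two sequences $(\varepsilon_k)$ first differ at $k$, the sums differ by $t^k$ times a unit. So $X$ is uncountable. This finishes the proof if $R\subseteq\QQ$, because then $W$ is countable.

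Let $R=\ZZ/n$. Then $B$ is a local ring of prime characteristic $p$ with maximal ideal $\mm$. It is dominated by a discrete valuation ring of its fraction field. Let $v$ be the integer-valued valuation, extended to an algebraic closure. Give $X$ the product probability measure. A ball $\{x:v(x-\xi)\ge\rho\}$ meets $X$ in a set of measure at most $2^{-\rho/v(t)}$.

Call a nonzero polynomial {\em $r$-small} if its degree is at most $r$, its coefficients are sums of at most $r$ elements of $W$, and its leading coefficient has valuation at most $r$. Every element algebraic over the field generated by $W$ is a root of an $r$-small polynomial for some $r$. So it suffices to fix $r$ and show that the roots in $X$ of $r$-small polynomials form a null set.

Let $N>r$. The exponent of $(1+\mm)/(1+\mm^N)$ is a power of $p$ smaller than $pN$. Hence $W$ has at most $(pN)^d$ classes modulo $\mm^N$, where $d$ is the number of generators of $A$. The number of classes of $r$-small polynomials modulo $\mm^N$ is therefore bounded by a polynomial in $N$. Choose an $r$-small representative of each class. If $x\in X$ is a root of an $r$-small polynomial, then $v(g(x))\ge N$ for a representative $g$. Thus $v(x-\xi)\ge(N-r)/r$ for one of the at most $r$ roots $\xi$ of $g$. So our set is covered by polynomially many sets of measure at most $2^{-(N-r)/(rv(t))}$. Now let $N\to\infty$.
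\end{proof}

Fix $m\ge1$ and consider the tensor powers over $K$
$$P=K[A]^{\otimes m}=K[A^m],\qquad \hat P=\Gamma^{\otimes m}.$$
Let $\jj$ be the augmentation ideal of $P$. The ring $\hat P$ is flat over $P$, and $\hat P/\jj^k\hat P=P/\jj^k$ for all $k$. Put $\mathfrak a=I\cdot\Ann M$. Let $Q$ be the quotient of $P$ by the copies of $\mathfrak a$ in the $m$ factors and by the elements $a^{\otimes m}-1$, $a\in A$. Let $\hat Q$ be the quotient of $\hat P$ by the copies of $\mathfrak a$ and by the elements $\theta(a)^{\otimes m}-1$, $a\in\hat A$. For $j\le m$, we regard modules over $K[A]^{\otimes j}$ and $\Gamma^{\otimes j}$ as modules over $P$ and $\hat P$, the last $m-j$ factors acting through the augmentation.

\begin{Proposition}\label{prop_Q}
The following are equivalent:
\begin{enumerate}
\item there is no balanced tuple of length at most $m$;
\item $\jj^k\hat Q=0$ for some $k$;
\item for $1\le j\le m$, a power of $I$ acting on the first factor annihilates $(\hat M_K^{\otimes j})_{\hat A}$.
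\end{enumerate}
If they hold, then $Q=Q^0\times Q'$, where $Q^0=Q/\jj^kQ\cong\hat Q$ and $\jj Q'=Q'$.
\end{Proposition}
\begin{proof}
(1)$\Rightarrow$(2). A homomorphism from $\hat Q$ to a field is given by $\chi_1,\dots,\chi_m$, each of which kills $I$ or $\Ann M$. Those that kill $I$ are trivial on $\theta(\hat A)$. The others, if there were any, would form a balanced tuple. So the finitely generated ideal $\jj\hat Q$ lies in the nilradical.

(2)$\Rightarrow$(3) holds because $(\hat M_K^{\otimes j})_{\hat A}$ is a $\hat Q$-module.

(3)$\Rightarrow$(1). For a balanced tuple, the product of the maps \eqref{eq_f} is a nonzero map $(\hat M_K^{\otimes j})_{\hat A}\to\Omega$. It turns the action of $t\in I$ into multiplication by $\chi_1(t)$, which is nonzero for some $t$.

For any $l$, the map $a\mapsto\theta(a)^{\otimes m}$ is a homomorphism from $C$ to the group $1+\jj(Q/\jj^lQ)$. This group has a finite filtration whose factors are $K$-modules, so the homomorphism is trivial by Lemma \ref{lem_C}. Therefore $\hat Q/\jj^l\hat Q=Q/\jj^lQ$. Under (2) we get $\hat Q=Q/\jj^kQ$ and $\jj^kQ=\jj^{k+1}Q$. The finitely generated ideal $\jj^kQ$ is then equal to its square, so it is generated by an idempotent.
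\end{proof}

\begin{Lemma}\label{lem_e}
Let $Q'$ be a quotient ring of $P$ with $\jj Q'=Q'$. Then there are $c_s\in K$ $(s\in\Sigma)$, almost all zero, such that $\sum c_s=1$ and $\sum c_ss^{\otimes m}=0$ in $Q'$.
\end{Lemma}
\begin{proof}
The $K$-span $D$ of the elements $s^{\otimes m}$ is a subring of $Q'$. The combinations $\sum c_ss^{\otimes m}$ with $\sum c_s=0$ form an ideal $\mathfrak d$ of $D$, and we must show that $1\in\mathfrak d$.

Suppose not. Choose a prime $\mathfrak n\supseteq\mathfrak d$ of $D$ and a minimal prime $\mathfrak p\subseteq\mathfrak n$. Being minimal, $\mathfrak p$ is the contraction of a prime $\mathfrak q$ of $Q'$. The fraction field of $Q'/\mathfrak q$ has a valuation ring $(\mathcal O,\mm)$ which dominates the localization of $D/\mathfrak p$ at $\mathfrak n$. Fix $t\in I_\ZZ$ and let $t_1,\dots,t_m$ be the images in this field of the copies of $t$ in the $m$ factors. For $u\in1+X\ZZ[X]$ we have $u(t)^{\otimes m}-1\in\mathfrak d$, so
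\begin{equation}\label{eq_norm}
u(t_1)\cdots u(t_m)\in1+\mm.
\end{equation}

The polynomials $u_1=1+X$, $u_{l+1}=1+Xu_1\cdots u_l$ are monic and pairwise comaximal. If $t_i\in\mathcal O$, then at most one $u_l(t_i)$ lies in $\mm$. So we can choose $l$ such that $u_l(t_i)$ is a unit whenever $t_i\in\mathcal O$. If $t_i\notin\mathcal O$, then $u_l(t_i)$ has negative valuation. By \eqref{eq_norm}, all $t_i$ lie in $\mathcal O$.

Suppose that some $t_i$ is a unit. The subring of $\mathcal O/\mm$ generated by $t_1,\dots,t_m,t_i^{-1}$ is finitely generated, so it maps to a finite field, say with $q$ elements. For $u=1-X^{q-1}$ the product in \eqref{eq_norm} maps to zero, which is impossible. Hence all $t_i$ lie in $\mm$.

As $t$ was arbitrary, $Q'$ maps into $\mathcal O$ and $\jj Q'$ maps into $\mm$. This contradicts $\jj Q'=Q'$.
\end{proof}

\section{Homology with coefficients in polynomial functors.}

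Let $\mathcal P_m$ be the abelian category of functors from abelian groups to $K$-modules that commute with filtered colimits and have degree at most $m$ in the sense of Eilenberg and Mac Lane \cite{EM}. The last condition means that the $(m+1)$st cross-effect vanishes. Recall that taking cross-effects is exact, and that the $d$th cross-effect of a functor of degree at most $d$ is additive in each variable.

The functor $H_q(-,K)$ belongs to $\mathcal P_q$. Indeed, its $j$th cross-effect is $\tilde H_q(BV_1\wedge\dots\wedge BV_j,K)$, which is zero for $j>q$.

Call a functor {\em elementary} if it has the form $V\mapsto L(V,\dots,V)$, where $L$ has $j\le m$ variables, and is additive and commutes with filtered colimits in each of them. For $j=0$ this means a constant functor.

\begin{Lemma}\label{lem_dev}
Let $\mathcal C$ be an exact functor from $\mathcal P_m$ to non-negatively graded chain complexes of modules over a ring, and let $\mathcal S$ be a Serre class of modules. If all $H_l\mathcal C(F)$ lie in $\mathcal S$ for elementary $F$, then the same holds for all $F\in\mathcal P_m$.
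\end{Lemma}
\begin{proof}
We use induction on a bound $d$ for the degree of $F$ and, for fixed $d$, on $l$. The cases $d=0$ and $l<0$ are clear. Let $L$ be the $d$th cross-effect of $F$ and $F_1(V)=L(V,\dots,V)$. Consider the map $F_1(V)\subseteq F(V^d)\to F(V)$ induced by addition. It is surjective on $d$th cross-effects, so its cokernel $F_3$ has degree less than $d$. Its kernel $F_2$ has degree at most $d$. If $F'$ is its image, there are exact sequences
$$H_l\mathcal C(F_1)\to H_l\mathcal C(F')\to H_{l-1}\mathcal C(F_2),\qquad H_l\mathcal C(F')\to H_l\mathcal C(F)\to H_l\mathcal C(F_3),$$
and the assertion follows.
\end{proof}

A formal combination $e=\sum c_s[s]$ of elements of $\Sigma$ acts on $F(M)$ and $F(\hat M)$ as $\sum c_sF(s)$. This action commutes with the actions of $A$ and $\hat A$.

\begin{Proposition}\label{prop_poly}
Assume that there is no balanced tuple of length at most $m$. Then there is $e$ with the following properties for all $F\in\mathcal P_m$ and all $l$:
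\begin{enumerate}
\item the kernel and the cokernel of $H_l(A,F(M))\to H_l(\hat A,F(\hat M))$ are annihilated by a power of $e$;
\item $H_l(\hat A,F(\hat M))$ is annihilated by a power of $e-1$.
\end{enumerate}
In particular, the map in {\rm(1)} is surjective.
\end{Proposition}
\begin{proof}
Write $Q=Q^0\times Q'$ as in Proposition \ref{prop_Q}, and take the $c_s$ from Lemma \ref{lem_e}. Apply Lemma \ref{lem_dev} over the polynomial ring $K[e]$, first to the cone of the map of bar complexes $C_*(A,F(M))\to C_*(\hat A,F(\hat M))$ and then to its target. This reduces (1) and (2) to an elementary functor $F(V)=L(V,\dots,V)$.

By additivity, $N=F(M)$ is a $P$-module and $\hat N=F(\hat M)$ is a $\hat P$-module. Both are annihilated by the copies of $\mathfrak a$. An element $a\in\hat A$ acts as $\theta(a)^{\otimes m}$, and $e$ acts as $\sum c_ss^{\otimes m}$.

If $L_0$ is an additive functor commuting with filtered colimits and $Y$ is a flat $\ZZ[A]$-module, then $L_0(M)\otimes_{\ZZ[A]}Y\cong L_0(M\otimes_{\ZZ[A]}Y)$. This holds because $Y$ is a filtered colimit of finitely generated free modules, by Lazard's theorem. Using it for $Y=\hat\Lambda$ in each variable, we obtain $\hat N=N\otimes_P\hat P$.

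The group $H_l(A,N)$ is a $Q$-module, so it splits as $T_l^0\oplus T'_l$ according to $Q=Q^0\times Q'$. By Lemma \ref{lem_C} and the flatness of $\hat P$,
$$H_l(\bar A,\hat N)=H_l(A,N)\otimes_P\hat P=T_l^0\oplus(T_l'\otimes_P\hat P).$$
Here we used $\jj^kT_l^0=0$. Consider the spectral sequence of $\hat P$-modules
$$H_r(C,H_l(\bar A,\hat N))\Rightarrow H_{r+l}(\hat A,\hat N).$$
Since $Q^0\cong\hat Q$, the group $C$ acts trivially on $T^0_l$. So $H_r(C,T^0_l)$ is $T^0_l$ for $r=0$ and zero for $r>0$. The group $H_r(C,T'_l\otimes_P\hat P)$ is a $\hat Q$-module, so $\jj^k$ annihilates it. It is also a $Q'$-module and $\jj Q'=Q'$, so it is zero.

Thus $H_l(A,N)\to H_l(\hat A,\hat N)$ is the projection onto $T_l^0$. Finally, $\sum c_ss^{\otimes m}$ vanishes in $Q'$ and is congruent to $1$ modulo $\jj$. This proves (1) and (2).
\end{proof}

\section{Bousfield's problem for finitely generated metabelian groups.}

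Together with Proposition \ref{prop_Q}, the next theorem gives the equivalences of Theorem B.

\begin{Theorem}\label{thm_main}
For $m\ge1$ the following are equivalent:
\begin{enumerate}
\item $H_i(G,K)\to H_i(\hat G_R,K)$ is surjective for all $i\le m$;
\item $H_i(\hat G_R,K)$ is countable for all $i\le m$;
\item there is no balanced tuple of length at most $m$.
\end{enumerate}
In this case the epimorphisms in {\rm(1)} split.
\end{Theorem}

\begin{Corollary}\label{cor_two}
Put $\mathfrak b=\Ann M+\sigma(\Ann M)\subseteq K[A]$. If $I^k\subseteq I^{k+1}+\mathfrak b$ for some $k$, then $H_2(G,K)\to H_2(\hat G_R,K)$ is surjective. Otherwise its cokernel is uncountable.
\end{Corollary}
\begin{proof}
The theorem applies unconditionally for $m=1$, so we need only decide when a balanced pair exists. If $(\chi_1,\chi_2)$ is balanced, then $\chi_2=\chi_1\sigma$ on $K[A]$, so $\chi_1(\mathfrak b)=0$. If also $I^k\subseteq I^{k+1}+\mathfrak b$, Nakayama's lemma gives $t\in I$ with $(1-t)I^k\subseteq\mathfrak b$. As $1-t$ is a unit in $\Gamma$, we get $\chi_1(I)=0$, a contradiction.

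If the inclusion fails for all $k$, then $I$ is not nilpotent in $\Gamma/\mathfrak b\Gamma$. So there is a homomorphism $\chi$ from $\Gamma$ to a field with $\chi(\mathfrak b)=0$ and $\chi(I)\ne0$. The pair $(\chi,\chi\sigma)$ is balanced.
\end{proof}

\begin{Corollary}\label{cor_FP}
If $G$ is of type $FP_m$ and $K$ is Artinian, then the maps $H_i(G,K)\to H_i(\hat G_R,K)$ are split epimorphisms for all $i\le m$.
\end{Corollary}
\begin{proof}
We use a theorem of Bieri and Groves \cite{BG} (see also \cite[\S4]{MM}): if $G$ is of type $FP_m$ and $\FF$ is a field, then for $j\le m$ the tensor power $(M\otimes\FF)^{\otimes j}$ over $\FF$ is a finitely generated $\FF[A]$-module under the diagonal action.

Suppose that there is a balanced tuple of length $j\le m$, and let $\FF$ be the prime field of $\Omega$. Since $K$ is $\QQ$ or finite, $\chi_1(\Gamma)$ is an $\FF$-algebra. The product of the maps \eqref{eq_f} is a nonzero linear map $((M\otimes\FF)^{\otimes j})_A\to\Omega$. Its image is finite dimensional and stable under $\chi_1(t)$ for $t\in I$. So $\chi_1(t)$ is algebraic over $\FF$, and is therefore zero or a unit of $\chi_1(\Gamma)$. It lies in the Jacobson radical, so $\chi_1(I)=0$, a contradiction.
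\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1)$\Rightarrow$(2) holds because $G$ and $K$ are countable.

(3)$\Rightarrow$(1). Proposition \ref{prop_seq} gives a morphism $E\to\hat E$ of Lyndon--Hochschild--Serre spectral sequences, with
$$E^2_{l,q}=H_l(A,H_q(M,K)),\qquad\hat E^2_{l,q}=H_l(\hat A,H_q(\hat M,K)).$$
Take $e=\sum c_s[s]$ from Proposition \ref{prop_poly}. Let it act on both spectral sequences and on their limits as $\sum c_s(\varphi_s)_*$, with $\varphi_s$ as in Lemma \ref{lem_endo}. On the second pages this is the action considered in Section 4.

After inverting $e$, the map $E^2_{l,q}\to\hat E^2_{l,q}$ is bijective for $q\le m$. By induction on $r$, the localized map of $r$th pages is bijective for $l+q\le m$, and surjective for $l+q=m+1$, $l\ge2$. Hence
$$H_i(G,K)[e^{-1}]\cong H_i(\hat G_R,K)[e^{-1}],\qquad i\le m.$$
Moreover $e-1$ is nilpotent on $\hat E^2_{l,q}$ for $q\le m$, and therefore on $H_i(\hat G_R,K)$. So each element of the cokernel of $H_i(G,K)\to H_i(\hat G_R,K)$ is killed both by a power of $e$ and by a power of $e-1$, and the cokernel is zero. The kernel is the $e$-power torsion of $H_i(G,K)$, and the $(e-1)$-power torsion is a complement to it.

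(2)$\Rightarrow$(3). Let $\chi_1,\dots,\chi_j$ be a balanced tuple of minimal length $j\geq 2$. We show that $H_j(\hat G_R,K)$ is uncountable. By Proposition \ref{prop_poly}, applied with $j-1$ in place of $m$, the groups $\hat E^2_{l,q}$ with $q<j$ are countable. So $\hat E^\infty_{0,j}$ is the quotient of $\hat E^2_{0,j}=H_j(\hat M,K)_{\hat A}$ by a countable subgroup. It is enough to prove that $\hat E^2_{0,j}$ is uncountable.

We may assume that $\Omega$ is algebraically closed. The tuple stays balanced if we compose $\chi_i$ with an automorphism of $\Omega$ that fixes $\chi_i\theta(\hat A)$ pointwise. By Lemma \ref{lem_trans} this produces infinitely many different homomorphisms for each $i$. So we may assume that the $\chi_i$ are pairwise distinct.

Take $f_i$ as in \eqref{eq_f}. The cochain $f_1(x_1)\cdots f_j(x_j)$ is an $\hat A$-invariant cocycle on $\hat M$, so it defines a homomorphism $\hat E^2_{0,j}\to\Omega$. Its value on the Pontryagin product of $x_1,\dots,x_j\in\hat M$ is $\det(f_i(x_l))$.

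The $f_i$ are eigenvectors for distinct characters, so they are linearly independent over $\Omega$. Hence we can fix $x_1,\dots,x_j$ with nonzero determinant. When $x_1$ is replaced by $x_1\lambda$, the determinant becomes
$$\psi(\lambda)=\sum_i b_i\chi_i(\lambda),$$
where the $b_i\in\Omega$ do not depend on $\lambda\in\hat\Lambda$ and are not all zero. By Dedekind's lemma there are $\lambda_1,\dots,\lambda_j$ such that the matrix $(\chi_i(\lambda_l))$ is invertible. So $b_i\chi_i(\lambda)$ is a linear combination of $\psi(\lambda\lambda_1),\dots,\psi(\lambda\lambda_j)$ with constant coefficients. Each $\chi_i$ takes uncountably many values by Lemma \ref{lem_trans}, and therefore so does $\psi$.
\end{proof}

\begin{Example}
Let $A=\langle x,y\rangle\cong\ZZ^2$, $M=\ZZ[A]/(xy+x+y-3)$ and $G=M\rtimes A$. This group has infinite Pr\"ufer rank. It maps onto $\ZZ/2\wr\ZZ$, so it is not finitely presented. The ideal $\mathfrak b$ is generated by $xy+x+y-3$ and $4(xy-1)$. If $2$ is invertible in $R$, then $R[A]/\mathfrak b=R[x]/(x-1)^2$, so $G$ is $HR$-good. For $R=\ZZ/2$ we have $\mathfrak b=((x-1)(y-1))$, so $G$ is $HR$-bad.
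\end{Example}

\section{A finitely presented group of derived length three.}

From now on $G$, $A$ and $M_i$ denote the specific groups constructed below. The construction borrows from Baumslag \cite{Ba} the device of inverting a second polynomial, and from Abels \cite{Ab} the use of unipotent groups with a diagonal action. The condition of surjectivity onto pairs is in the spirit of \cite{BHMS}.

For $j=1,\dots,4$ put $x_j=1+s_j$ and $y_j=x_j^2-x_j+1$, and let
$$S=\ZZ[s_1,\dots,s_4][x_j^{-1},y_j^{-1}:1\le j\le4].$$
Consider the groups of units
$$U_j=\langle x_j,y_j\rangle\cong\ZZ^2,\qquad U=U_1\times\dots\times U_4,\qquad V_i=\prod_{j\ne i}U_j.$$
The ring $S$ is the $\ZZ$-span of $U$. Let $M_i\subset S$ be the $\ZZ$-span of $V_i$, and put
$$A=\{(a_1,a_2,a_3,a_4)\in V_1\times V_2\times V_3\times V_4:\ a_1a_2a_3a_4=1\}\cong\ZZ^{16}.$$
The product of any two different groups $V_l$ is $U$. It follows that
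\begin{equation}\label{eq_pairs}
A\longrightarrow V_i\times V_k\ \text{ is surjective for all }i\ne k.
\end{equation}

Let $N_{12}$ be the set $M_1\times M_2\times S$ with the multiplication
\begin{equation}\label{eq_heis}
(u_1,u_2,z)(u_1',u_2',z')=(u_1+u_1',\ u_2+u_2',\ z+z'+u_1u_2').
\end{equation}
An element of $A$ acts on the three coordinates by multiplication by $a_1$, $a_2$ and $a_1a_2$. Let $Z_{12}\cong S$ be the central subgroup given by the last coordinate. Define $N_{34}$ and $Z_{34}$ in the same way from $M_3$ and $M_4$, and set
$$G=(N_{12}\times N_{34})\rtimes A.$$
The group $[G,G]$ lies in $N_{12}\times N_{34}$. It contains the non-commuting elements $s_2\in M_1$ and $s_1\in M_2$. So it is nilpotent of class two, and $G$ has derived length three.

For a homomorphism $v:A\to\mathbb R$ put $A_v=\{a:v(a)\ge0\}$. For a finitely generated $\ZZ[A]$-module $Y$, let $\Delta(Y)$ be the set of $v$ such that $Y$ is not finitely generated over $\ZZ[A_v]$. Then $0\notin\Delta(Y)$ and $\Delta(Y\oplus Y')=\Delta(Y)\cup\Delta(Y')$. By the theorem of Bieri and Strebel \cite{BS}, the group $Y\rtimes A$ is finitely presented if and only if $\Delta(Y)\cap-\Delta(Y)=\emptyset$.

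\begin{Lemma}\label{lem_tame}
For $i\in\{1,2\}$ and $k\in\{3,4\}$ the subgroups
$$(M_i\oplus M_k)\rtimes A,\qquad(M_i\oplus Z_{12})\rtimes A,\qquad(M_k\oplus Z_{34})\rtimes A$$
of $G$ are finitely presented.
\end{Lemma}
\begin{proof}
Let $Y$ be one of the six modules $M_l$, $Z_{12}$, $Z_{34}$. It is the span of a group $V$, equal to $V_l$ or $U$, and $A$ acts through an epimorphism $\pi:A\to V$. Suppose that some $\lambda\in\ZZ[A]$ acts on $Y$ as the identity and that $v>0$ on its support. For $a\in A$ and large $r$ we have $a\lambda^r\in\ZZ[A_v]$, so $v\notin\Delta(Y)$.

Now let $v\in\Delta(Y)$. By the above, $v$ vanishes on $\ker\pi$, so $v=w\pi$ for some $w:V\to\mathbb R$. For $U_j\subseteq V$ we have the relation $x_j^2-x_j+1-y_j=0$. If the minimum of $w$ on its four monomials were attained only once, division by that monomial would give an element $\lambda$ as above. So the minimum is attained at least twice. This means that
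$$(w(x_j),w(y_j))\in\mathcal T=\mathbb R_{\ge0}(1,0)\cup\mathbb R_{\ge0}(0,1)\cup\mathbb R_{\ge0}(-1,-2).$$
Since $\mathcal T\cap-\mathcal T=\{0\}$, we get $\Delta(Y)\cap-\Delta(Y)=\emptyset$.

If $v\in\Delta(M_i)\cap-\Delta(M_k)$, then $v(a)=w(a_i)=-w'(a_k)$ for all $a\in A$. By \eqref{eq_pairs} this forces $v=0$, which is impossible. If $v\in\Delta(M_1)\cap-\Delta(Z_{12})$, then $v(a)=w(a_1)=-w'(a_1a_2)$. By \eqref{eq_pairs} we may take $a_2=1$ and any $a_1$, so $w=-w'$ on $V_1$. Again $\mathcal T\cap-\mathcal T=\{0\}$ gives $v=0$. The remaining cases are symmetric.
\end{proof}

\begin{Proposition}\label{prop_fp}
The group $G$ is finitely presented.
\end{Proposition}
\begin{proof}
Let $e_l\in M_l$, $z\in Z_{12}$ and $z'\in Z_{34}$ be the elements given by $1\in S$. Each of the eight groups of Lemma \ref{lem_tame} is generated by a basis of $A$ and two of these six elements. Choose a finite presentation of it on these generators. Let $\tilde G$ be generated by the basis of $A$ and the six elements, subject to the relations of the eight presentations and to
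$$[e_1,e_2]=z,\qquad[e_3,e_4]=z'.$$
All these relations hold in $G$, so there is an epimorphism $\tilde G\to G$. The eight groups embed in $\tilde G$, since they embed in $G$. In particular $\tilde G$ contains copies of $M_l$, $Z_{12}$ and $Z_{34}$, normalized by $A$.

Conjugate the relation $[e_1,e_2]=z$ by $A$ and use \eqref{eq_pairs}. We see that every $A$-conjugate of $e_1$ commutes with every $A$-conjugate of $e_2$ modulo $Z_{12}$, and that $Z_{12}\subseteq\langle M_1,M_2\rangle$. Since $Z_{12}$ centralizes $M_1$ and $M_2$, it follows that $\langle M_1,M_2\rangle=M_1M_2Z_{12}$. Similarly $\langle M_3,M_4\rangle=M_3M_4Z_{34}$, and these two subgroups commute. Hence
$$\tilde G=M_1M_2Z_{12}\,M_3M_4Z_{34}\,A.$$
Such a factorization of an element is unique in $G$, so $\tilde G\to G$ is injective.
\end{proof}

\section{Bousfield's problem for solvable groups.}

\begin{Theorem}\label{thm_bad}
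For the group $G$ of Section 6 and all $R$ and $K$, the cokernel of $H_2(G,K)\to H_2(\hat G_R,K)$ is uncountable.
\end{Theorem}

\begin{Corollary}\label{cor_prop}
For every prime $p$, the completion $\hat G_p$ is a finitely presented solvable pro-$p$ group for which $H_2^{\rm cont}(\hat G_p,\ZZ/p)$ is finite and $H_2^{\rm disc}(\hat G_p,\ZZ/p)$ is uncountable.
\end{Corollary}

The reason is that the commutator subgroups of the completed factors $N_{12}$ and $N_{34}$ are not closed, a phenomenon familiar from Roman'kov's example of a solvable pro-$p$ group with non-closed second derived subgroup \cite{Rom}. We pair the missing part of one factor against the missing part of the other.

Let $\FF=\QQ$ if $K=\QQ$. Otherwise let $\FF=\ZZ/p$ be a quotient of $K$. Put $B=\FF[[s_1,\dots,s_4]]$. Let $B_i\subset B$ be the ring of series that do not involve $s_i$, and let $B_0$ be the abstract subring generated by $B_1,\dots,B_4$. Denote by $\Phi$ the fraction field of $B_0$.

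\begin{Lemma}\label{lem_series}
There is a series $f\in B$ which does not lie in $\Phi$.
\end{Lemma}
\begin{proof}
Order the monomials by degree and then lexicographically. For $r\ge1$ and a monomial $\mu$, let $X_{r,\mu}$ be the set of $f\in B$ that satisfy an equation $bf=a$ of the following kind: $a$ and $b$ are sums of $r$ products $g_1g_2g_3g_4$ with $g_i\in B_i$, and $\mu$ is the least monomial of $b$. These countably many sets cover $B\cap\Phi$.

The coefficient of $\mu\nu$ in $bf$ is $b_\mu f_\nu$ plus terms involving only $f_{\nu'}$ with $\nu'<\nu$. So the coefficients of $f\in X_{r,\mu}$ in degrees below $N$ are given by fixed polynomials in $b_\mu^{-1}$ and in the coefficients of the $8r$ series $g_i$ in degrees below $N+\deg\mu$. There are at most $8r(N+\deg\mu)^3$ of the latter, whereas $B$ has $\binom{N+3}{4}$ monomials of degree below $N$.

Consequently, for large $N$, any prescribed initial segment of a series extends to a segment in degrees below $N$ with which no element of $X_{r,\mu}$ begins. For finite $\FF$ this follows by counting. For $\FF=\QQ$ it holds because the rational points of an affine space do not lie in a subvariety of smaller dimension. Enumerating the pairs $(r,\mu)$ and extending successively, we obtain a series outside all $X_{r,\mu}$.
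\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_bad}]
Define $\mathcal G=(\mathcal N_{12}\times\mathcal N_{34})\rtimes\mathcal A$ in the same way as $G$, with $B$ in place of $S$, with $B_i$ in place of $M_i$, and with the group of series in $B_i$ with constant term $1$ in place of $V_i$. Expansion in power series gives a homomorphism $G\to\mathcal G$. The group $\mathcal G$ is the inverse limit of the analogous groups over $B/\mm^l$, where $\mm=(s_1,\dots,s_4)$. These are finite $p$-groups if $\FF=\ZZ/p$, and uniquely divisible nilpotent groups if $\FF=\QQ$. So the homomorphism extends to
$$\rho:\hat G_R\longrightarrow\mathcal G.$$

Let $B\oplus B\subset\mathcal G$ be the subgroup given by the last coordinates of $\mathcal N_{12}$ and $\mathcal N_{34}$. We claim that it is the image of an abelian subgroup of $\hat G_R$. Apply Proposition \ref{prop_seq} to the finitely generated metabelian subgroup $(Z_{12}\oplus Z_{34})\rtimes A$. Its completion contains the abelian group $\hat Z_{12}\oplus\hat Z_{34}$, which maps continuously to $B\oplus B$ through $\hat G_R$. Each $s_j=x_j-1$ acts on $Z_{12}$ as an element of the augmentation ideal $I_\ZZ$. So the degree $l$ component of any series in $B$ lifts to $\hat Z_{12}I_\ZZ^l$, and the sum of these lifts converges. The same applies to $Z_{34}$, and the claim follows.

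Take $f$ from Lemma \ref{lem_series}. Choose a $\Phi$-linear map $\tau$ from the fraction field of $B$ to $\Phi$ with $\tau(1)=0$ and $\tau(f)=1$. Let
$$\mathcal H=(\Phi\oplus\Phi)\rtimes\Phi^\times,$$
where $u\in\Phi^\times$ acts by $(u,u^{-1})$. Define $\eta:\mathcal G\to\mathcal H$ by
$$\eta\big((u_1,u_2,z),(u_3,u_4,z'),a\big)=\big(\tau(z),\tau(z'),a_1a_2\big).$$
This is a homomorphism. Indeed, the term $u_1u_2'$ in \eqref{eq_heis} lies in $B_0$ and is killed by $\tau$, and the same holds in $\mathcal N_{34}$. Also $a_1a_2\in\Phi^\times$ and $a_3a_4=(a_1a_2)^{-1}$. The image of $S$ in $B$ lies in $B_0$, so $\eta$ sends the image of $G$ into the subgroup $\Phi^\times$.

The action of $\Phi^\times$ lifts to the Heisenberg group $\Phi^3$, with multiplication \eqref{eq_heis}, and is trivial on its centre. We obtain a central extension
$$\Phi\mono\Phi^3\rtimes\Phi^\times\epi\mathcal H,$$
which splits over $\Phi^\times$. Pull back its class along $\eta\rho$. Since $\Phi$ is a $K$-module, evaluation of this class gives a homomorphism
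$$\kappa:H_2(\hat G_R,K)\longrightarrow\Phi,$$
and $\kappa$ vanishes on the image of $H_2(G,K)$.

Let $b\in B_0$. By the claim, there are commuting elements $g,h\in\hat G_R$ with $\rho(g)=(bf,0)$ and $\rho(h)=(0,f)$ in $B\oplus B$. The value of $\kappa$ on the cycle $[g|h]-[h|g]$ is, up to sign, the commutator of lifts of $\eta\rho(g)$ and $\eta\rho(h)$. This commutator is $\tau(bf)\tau(f)=b$. So the image of $\kappa$ contains the uncountable set $B_0$.
\end{proof}

\end{document}
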